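\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\bU}{\bm U}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Attracting runaway solutions and a secondary threshold\\ in homogeneous Rayleigh-B\'enard convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the exponentially growing solutions of homogeneous Rayleigh-B\'enard convection can attract open sets of initial data for the full nonlinear equations. This happens near onset in every periodic box that has a non-square base and is no taller than it is long. It happens at all supercritical Rayleigh numbers and all Prandtl numbers in boxes that are longer than they are tall and are two-dimensional or sufficiently narrow. In the cube near onset, attraction holds once two amplitudes in the data are adjusted. Linear stability to vertically varying disturbances is determined for all parameter values. In the cube the velocity disturbance has the exact exponent $(\lambda-\mathrm{Pr})/2$, where $\lambda$ is the primary growth rate, so a secondary instability sets in at $\mathrm{Ra}=2(1+\mathrm{Pr})\mathrm{Ra}_c$.
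\end{abstract}

\maketitle

\noindent
Convection in a fully periodic cell, driven by an imposed mean temperature gradient, is a standard model of heat transport without boundary layers \cite{OB,LT}. Calzavarini {\em et al.} \cite{C06} pointed out that this homogeneous Rayleigh-B\'enard (HRB) system has exact solutions that are independent of the vertical coordinate and grow exponentially. They are now called elevator modes; see also \cite{BG}. Simulations in a cube just above onset suggested that they may be attracting, but the computed growth ended in collapses that depended on resolution and round-off. The nature of the secondary instabilities at higher Rayleigh number was left open in \cite{C06}. Later studies have been mainly numerical \cite{Gar,Sch,WDH}. Winchester {\em et al.} \cite{WDH} note that the dependence of runaway growth on the initial data is not understood, and truncation-dependent collapses have recently been reported for salt fingers \cite{Ok}. We know of no proof that an elevator mode attracts nearby solutions.

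This paper gives such a proof. We first determine the linear stability of the fastest elevator mode for all parameter values. The cube is a borderline geometry, in which one horizontal shear flow escapes mixing and has a growth rate that can be computed exactly. We then prove nonlinear attraction.

We work in the periodic box $[0,2\pi]\times[0,L]\times[0,h]$ with $L\le2\pi$. In thermal diffusion units the equations are
\begin{align}
\bU_t+\bU\cdot\nabla\bU+\nabla p&=P(\Delta\bU+R\,\Theta\,\mathbf k),\qquad \nabla\cdot\bU=0,\label{e1}\\
\Theta_t+\bU\cdot\nabla\Theta&=\Delta\Theta+U_3,\label{e2}
\end{align}
and all fields have zero mean. Here $P$ is the Prandtl number and $R=\mathrm{Ra}/\mathrm{Ra}_c$. The cube of \cite{C06} is $L=h=2\pi$, with $\mathrm{Ra}_c=(2\pi)^4$. An elevator mode with squared horizontal wavenumber $\varrho$ has the growth rates $\lambda_-(\varrho)<\lambda_+(\varrho)$ that solve
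\begin{equation}
(\lambda_\pm+P\varrho)(\lambda_\pm+\varrho)=PR .
\end{equation}
We assume $R>1$, so that $\lambda=\lambda_+(1)>0$, and study the fastest mode,
\begin{equation}\label{elev}
\bU=A\cos x\,\mathbf k,\qquad (1+\lambda)\Theta=A\cos x,\qquad A=A_0e^{\lambda t}.
\end{equation}
We take $A_0$ sufficiently large, which only fixes the origin of time. Let $X=(\bu,\theta)$, with $\bu=(u,v,w)$, be the part of $(\bU,(1+\lambda)\Theta)$ that has zero $z$-average. The $L^2$ norm is written $\|\cdot\|$.

\medskip\noindent
{\bf (A)} {\em For all $R>1$ and $P>0$, the equations linearized about (\ref{elev}) have the following properties.

(i) If $h<2\pi$, then $\|X(t)\|_{H^2}\le C\exp(-c\,e^{2\lambda t/5})\|X(0)\|_{H^2}$.

(ii) If $h=2\pi$, there is a bounded linear functional $Z_\infty$ of $X(0)\in H^2$, not identically zero, such that
\begin{equation}\label{sigma}
\int_t^{t+1}\big\|e^{-\sigma s}\bu(s)-2\,\mathrm{Re}(Z_\infty e^{iz})\,\mathbf i\big\|^2ds\le Ce^{-\lambda t/5}\|X(0)\|_{H^2}^2,
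\qquad \sigma=\frac{\lambda-P}{2}.
\end{equation}

(iii) If $h>2\pi$, some solution has $\|u(t)\|\ge c\exp(c\,e^{2\lambda t/5})$.}

\medskip
The exponent $\sigma$ is positive exactly when
\begin{equation}\label{thr}
\mathrm{Ra}>2(1+P)\,\mathrm{Ra}_c .
\end{equation}

The nonlinear result also involves the $z$-independent disturbances. For each horizontal wave vector $(n,l)$ of the box with $l\ne0$, put $\varrho=n^2+l^2$ and list the three relative growth rates
\begin{equation}\label{list}
-P\varrho,\qquad \lambda_+(\varrho)-\lambda,\qquad \lambda_-(\varrho)-\lambda .
\end{equation}
Let $d$ be the total number of entries that are $\ge-5\lambda/2$. It is finite. Let $r=2$ if $h=2\pi$, and let $r$ be a fixed large integer if $h<2\pi$.

\medskip\noindent
{\bf (B)} {\em Suppose that $h<2\pi$, or that $h=2\pi$ and $\lambda<\min(1,3P/20)$. There is a $d$-dimensional space $\mathcal E$ of $z$-independent fields with the following property. To every initial perturbation of (\ref{elev}) that is small enough in $H^r$ one can add a small element of $\mathcal E$ so that the solution of (\ref{e1}), (\ref{e2}) is global and regular, $X$ and $(U_1,U_2)$ tend to zero, and
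\begin{equation}\label{conv}
e^{-\lambda t}\big(U_3,(1+\lambda)\Theta\big)\longrightarrow A_\infty\cos(x+x_\infty)\,(1,1)
\end{equation}
in $H^r$, for some $A_\infty>0$ and $x_\infty$. If $h<2\pi$, the decay of $X$ is doubly exponential.}

\medskip
The heat flux of these solutions is $\la U_3\Theta\ra\sim A_\infty^2e^{2\lambda t}/[2(1+\lambda)]$. When $d=0$ no correction is made, and a whole neighborhood of (\ref{elev}) runs away. By continuous dependence on bounded time intervals, this is then true for every $A_0>0$. There are three main consequences.
\begin{enumerate}
\item If $h<2\pi$, then for {\em any} $R>1$ and $P>0$ we have $d=0$ once $L$ is small. For $P=1$ the condition is $(2\pi/L)^2>1+5\lambda/2$. Two-dimensional flows are solutions for every $L$, so they are always covered.
\item If $h\le2\pi$ and $L<2\pi$, then $d=0$ near onset, because all the rates (\ref{list}) are negative at $R=1$.
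\item In the cube near onset $d=2$, and $\mathcal E$ consists of the copies of (\ref{elev}) with profiles $\cos y$ and $\sin y$. For $P=1$ this holds for $\mathrm{Ra}_c<\mathrm{Ra}<1.3225\,\mathrm{Ra}_c$. The correction is needed: adding a nonzero element of $\mathcal E$ to (\ref{elev}) gives an exact solution that violates (\ref{conv}). Perturbations of period $\pi$ in $y$ need no correction.
\end{enumerate}

Both results rest on one differential inequality, Eq.~(\ref{main}) below. To derive it we linearize about a slightly more general parallel flow, $\bU=(0,V,AW)$ and $(1+\lambda)\Theta=AS$, with profiles depending on $(x,t)$. We also add a force $F$ whose momentum part is divergence-free. For $h\ge2\pi$ we take $W=S=\cos x$ and $V=0$. For $h<2\pi$ we allow
\begin{equation}\label{hyp}
\|W-\cos x\|_{H^r}+\|V\|_{H^r}+(\log A)^{1/2}\|S-W\|_{H^r}\le\eps_0,\qquad \|W_t\|_{H^{r-2}}\le1,
\end{equation}
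with $\eps_0$ small. Until (\ref{main}) is proved we assume $h\le2\pi$.

Consider the Fourier component $e^{i(ly+kz)}$ with $k>0$, so that $k\ge1$. Primes denote $\partial_x$, a subscript $n$ denotes the coefficient of $e^{inx}$, and $(\cdot,\cdot)$ is the $L^2$ inner product in $x$. Set
\begin{gather*}
a=kA,\qquad g=\lambda+P,\qquad \kappa^2=k^2+l^2,\qquad D=\kappa^2-\partial_x^2,\qquad B=1-D^{-1},\\
q=Du,\qquad f=Bq,\qquad \chi=k\theta,\qquad \eta=ik(kv-lw)/\kappa .
\end{gather*}
The symbols of $D$ and $B$ are $D_n=n^2+\kappa^2$ and $b_n=1-1/D_n$, and we write $\|\cdot\|_1=\|D^{1/2}\cdot\|$. Constants, including those implied by $\lesssim$, may depend on $R,P,L,h$ but not on $A,k,l$. Incompressibility gives
\begin{equation}\label{vw}
kv=i\big(kl\,u'/\kappa^2-k\eta/\kappa\big),\qquad kw=i\big(k^2u'/\kappa^2+l\eta/\kappa\big).
\end{equation}
Eliminating the pressure gives the Orr--Sommerfeld, heat and Squire equations
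\begin{align}
q_t+ia(Wq+W''u)+PDq&=ig\chi'-il(Vq+V''u)+DF_u,\label{q}\\
\chi_t+iaW\chi+D\chi&=-aS'u+(1+\lambda)kw-ilV\chi+kF_\theta,\label{chi}\\
\eta_t+iaW\eta+PD\eta&=\frac{il}{\kappa}(aW'u-g\chi)-\frac{ik^2}{\kappa}V'u-ilV\eta+\frac{ik}{\kappa}(kF_v-lF_w).\label{eta}
\end{align}
The numbers $b_n$ are bounded below by a positive constant, with one exception: $b_0=0$ when $h=2\pi$, $k=1$, $l=0$. In this exceptional component we put $Z=u_0$, the amplitude of the horizontal shear flow $e^{iz}\mathbf i$. In all other components $Z=0$. Then $\tilde u=u-Z$ always satisfies $|\tilde u_n|\lesssim|f_n|/D_n$.

We extract the effect of shear with a positive commutator, in the spirit of \cite{GNRS}. For a bounded odd function $m$, define the bounded Hermitian operator $M$ and the sequence $\mu$ by
\[
M_{nn'}=(W')_{n-n'}\;m\Big(\frac{n+n'}2\Big),\qquad \mu_n=m_{n+1/2}-m_{n-1/2},
\]
where $m_s=m(s)$. For $W=\cos x$ we have $(Mf,f)=\sum m_{n+1/2}\,\mathrm{Im}(f_{n+1}\bar f_n)$, and the advective part of (\ref{q}) reads $\dot f_n=-\frac{ia}2b_n(f_{n+1}+f_{n-1})$. Under this part of the evolution, summation by parts gives
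\begin{align}
\frac d{dt}(Mf,f)&=\frac a2\sum_n\Big[\mu_nb_n\,\mathrm{Re}(f_{n+1}\bar f_{n-1})-(m_{n+1/2}b_{n+1}-m_{n-1/2}b_{n-1})|f_n|^2\Big]\label{id1}\\
&=-a\sum_n\mu_nb_n|(W'f)_n|^2-\frac a4\sum_n\Omega_n|f_n|^2,\label{id2}\\
\Omega_n&=b_{n+1}(3m_{n+1/2}-m_{n+3/2})-b_{n-1}(3m_{n-1/2}-m_{n-3/2}).\nonumber
\end{align}
We choose
\begin{equation}\label{m}
m(s)=\frac{s}{(s^2+N^2)^{1/2}},\qquad\text{so that}\qquad m'''(s)=\frac{3N^2(4s^2-N^2)}{(s^2+N^2)^{7/2}} .
\end{equation}
For the equation (\ref{q}) we take $N=N_0\kappa$ with $N_0$ large. Since $b_{n+1}-b_{n-1}=4n/(D_{n+1}D_{n-1})$,
\[
\Omega_n=\frac{8n\,m(n)}{D_{n+1}D_{n-1}}\big(1+O(N^{-2})\big)-\frac{b_{n+1}+b_{n-1}}2\,m'''(s_n),\qquad |s_n-n|\le\tfrac32 .
\]
If $|n|\le N/4$, the first term is nonnegative and the second is at least $cN^{-3}$. If $|n|>N/4$, the first term is $(8+o(1))\,n^{-2}(n^2+N^2)^{-1/2}$ as $N_0\to\infty$. The second is then at least $-(\frac{16}9+o(1))\,n^{-2}(n^2+N^2)^{-1/2}$, because $N^2n^4\le\frac4{27}(n^2+N^2)^3$. Hence, for a fixed large $N_0$,
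\begin{equation}\label{Om}
\Omega_n\ge cD_n^{-3/2}\quad\text{for all }n .
\end{equation}

This positivity survives the perturbations (\ref{hyp}). With $s=(n+n')/2$, the $(n,n')$ entry of $i[W,M]+W'\mu W'$ is
\begin{equation}\label{comm}
\sum_{j+j'=n-n'}iW_j\,(W')_{j'}\Big[m_{s-j/2}-m_{s+j/2}+j\,\mu_{s+(j'-j)/2}\Big].
\end{equation}
Expand the bracket about $s$. The terms in $m'$ cancel, and those in $m''$ cancel on exchanging $j$ and $j'$. Only a remainder involving $m'''$ is left.

Say that an operator has order $-3$ if its quadratic form is $O(\sum D_n^{-3/2}|f_n|^2)$. Each derivative of the symbols $m$ and $D_n^{-1}$ gains a factor $D_n^{-1/2}$, uniformly in $\kappa$, and $D_{n+j}\lesssim(1+j^2)D_n$. Taylor's formula and Schur's test therefore show that (\ref{comm}) has order $-3$. So do $W'\mu D^{-1}W'$, $D^{-1}W''M-MW''D^{-1}$ and $\mathcal C=[B,W+W''D^{-1}]B^{-1}$. The advective equation for $f$ is $f_t=-ia(W+W''D^{-1}+\mathcal C)f$. Thus (\ref{id2}) remains true with $\sum\Omega_n|f_n|^2$ replaced by a form of order $-3$. This form is a bounded quadratic function of $W\in H^r$, so it differs from its value at $\cos x$ by $O(\eps_0)\sum D_n^{-3/2}|f_n|^2$. Similarly, the advective derivative of $(Bq,q)$ is
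\[
-a\big(i[W+W'',D^{-1}]q,q\big)=O(\eps_0)\,a\sum D_n^{-3/2}|f_n|^2,
\]
and it vanishes for $W=\cos x$.

Now put
\[
E_0=(Bq,q)+\eps(Mf,f),\qquad \cD_0=\sum_n\big(D_n+aD_n^{-3/2}\big)|f_n|^2\ \ge\ a^{2/5}\|f\|^2 .
\]
For a fixed small $\eps$, $E_0$ is comparable to $\|f\|^2$ and viscosity contributes at most $-P\|f\|_1^2$ to $\dot E_0$. The terms containing $V$ or $W_t$ contribute $O(\|f\|_1\|f\|)=O(a^{-1/5}\cD_0)$. For $\eps_0$ small and $A$ large we obtain
\begin{equation}\label{E0}
\dot E_0+c\,\cD_0\le Ca^{-1/5}\|\chi'\|\,\cD_0^{1/2}+C\|F\|_1^2 .
\end{equation}

We turn to the two scalars $\phi=\chi,\eta$. Here we use (\ref{m}) with $N=N_1a^{1/5}$. Let $\Lambda$ be the multiplier $(1+n^2/N^2)^{-3/4}$, so that $\mu$ is comparable to $\Lambda^2/N$. Put
\[
E_\phi=\|\phi\|^2+\eps(M\phi,\phi),\qquad \cD_\phi=\|\phi\|_1^2+\frac aN\|\Lambda W'\phi\|^2 .
\]
The operator (\ref{comm}) now has norm $O(N^{-3})$, and $M_t$ is bounded. So the left sides of (\ref{chi}) and (\ref{eta}) contribute at most $-c\eps\cD_\phi+C(\eps aN^{-3}+1)\|\phi\|^2$ to $\dot E_\phi$.

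Integrating $(W'W'')'|\psi|^2$ by parts and using $W'^2+W''^2\ge\frac12$ gives $\|\psi\|^2\lesssim\|W'\psi\|\,\|\psi\|_1$. Apply this to $\psi=\Lambda\phi$. Since $\|[W',\Lambda]\|\lesssim1/N$ and $\|(1-\Lambda)\phi\|\lesssim\|\phi'\|/N$,
\[
\|\phi\|^2\lesssim\big[(N/a)^{1/2}+N^{-2}\big]\cD_\phi\lesssim N_1^{1/2}a^{-2/5}\cD_\phi .
\]
As $aN^{-3}=N_1^{-3}a^{2/5}$, the error term is absorbed for a fixed large $N_1$ and large $A$. We also have $M=m(-i\partial_x)W'+O(1/N)$ and $\int(W'^2+N^{-2})^{-1}dx\lesssim N$. Therefore
\begin{equation}\label{sc}
a^{1/5}\|\phi\|+a^{2/5}\big(\|\Lambda W'\phi\|+\|\Lambda M\phi\|\big)+a^{3/10}\|\Lambda\phi\|_{L^1}\lesssim\cD_\phi^{1/2}.
\end{equation}

The main difficulty is that (\ref{chi}) and (\ref{eta}) contain sources of size $au$, while $\chi$ feeds back into (\ref{q}). We have $\cD_0\gtrsim\sum(D_n^3+aD_n^{1/2})|\tilde u_n|^2$. Splitting the sums at $|n|=N$, and using $N/\kappa\lesssim A^{1/5}$, gives
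\[
\|\Lambda^{-1}\tilde u\|^2\lesssim\frac{\cD_0}a,\qquad \Big(\sum_n|(\Lambda^{-1}\tilde u)_n|\Big)^2\lesssim\frac{\log A}a\,\cD_0 .
\]
Multiplication by an $H^{r-1}$ function, or by $\sin x$, is bounded in both norms in the cases where it is used. Write $S'=W'+(S-W)'$. For the pairing of $(S-W)'\tilde u$ with $\phi$, use the second bound, (\ref{hyp}) and the $L^1$ estimate in (\ref{sc}). For all other pairings use the first bound. The result is
\begin{equation}\label{src}
a\big|(S'\tilde u,\phi+\eps M\phi)\big|+a\big|(W'\tilde u,\phi+\eps M\phi)\big|\lesssim\big(a^{1/10}+\eps_0a^{1/5}\big)(\cD_0\cD_\phi)^{1/2}.
\end{equation}

In the exceptional component, (\ref{chi}) has the further source $aZ\sin x$. To control it we add $\eps(M_*\chi^o,\chi^o)$ to $E_\chi$. Here $\chi^o$ is the odd part of $\chi$, and $M_*$ corresponds to $\mu_n=2^{-|n|}$. Use (\ref{id1}) with $b_n\equiv1$, together with $\chi^o_0=0$ and, for $n\ge2$, the bound $|\chi^o_{n+1}\chi^o_{n-1}|\le\frac14|\chi^o_{n+1}|^2+|\chi^o_{n-1}|^2$. This shows that the advective derivative of $(M_*\chi^o,\chi^o)$ is at most $-\frac a8(|\chi^o_1|^2+|\chi^o_2|^2)$. The source $aZ\sin x$ pairs only with $\chi_1^o$ and $\chi_2^o$, so its net contribution to $\dot E_\chi$ is at most $Ca|Z|^2$. The new term is compatible with (\ref{src}). Indeed,
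\[
2i(M_*\chi^o)_n=m_{n+1/2}(\chi^o_{n+1}-\chi^o_{n-1})+2^{-|n|}\chi^o_{n-1},
\]
and each $\chi^o_n$ is a telescoping sum of at most $|n|$ coefficients of $\chi^o\sin x$, up to bounded factors. Hence $\|\Lambda M_*\chi^o\|\lesssim\|\Lambda W'\chi\|$.

We combine these estimates by setting
\[
G=E_0+Ka^{-2/5}(E_\chi+E_\eta),\qquad \cD=\cD_0+Ka^{-2/5}(\cD_\chi+\cD_\eta).
\]
The buoyancy term in (\ref{E0}) is $O(K^{-1/2}\cD)$. The sources (\ref{src}) contribute $O(K^{1/2}(a^{-1/10}+\eps_0)\cD)$. The remaining terms in (\ref{chi}) and (\ref{eta}) have $L^2$ norm $O(\|\chi\|_1+\|\eta\|_1+\|f\|+\|F\|_1)$, so by (\ref{sc}) they contribute $O(a^{-1/5}\cD+\|F\|_1^2)$. The weight $a^{-2/5}$ does not increase with time. Choose first $K$ large, then $\eps_0$ small, then $A_0$ large. This gives
\begin{equation}\label{main}
\dot G+c\,\cD\le C\|F\|_{H^1}^2+CA^{3/5}|Z|^2,\qquad \cD\ge cA^{2/5}G .
\end{equation}

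The inequality holds for each $(k,l)$, and hence for the sum over $(k,l)$. For the sum, (\ref{vw}) gives $G\lesssim\|X\|_{H^2}^2$ and $\|X\|_{H^1}^2\lesssim A^{2/5}\cD+|Z|^2$. The ordinary energy estimate is
\[
\tfrac d{dt}\|X\|_{H^2}^2+c\|X\|_{H^3}^2\le CA\|X\|_{H^2}^2+C\|F\|_{H^1}^2 .
\]
By interpolation it implies $\frac d{dt}\|X\|_{H^2}^2+A\|X\|_{H^2}^2\lesssim A^2\|X\|_{H^1}^2+\|F\|^2_{H^1}$. Consequently the summed form of (\ref{main}) remains true after the replacements
\begin{equation}\label{up}
G\to G+c'A^{-12/5}\|X\|_{H^2}^2,\qquad \cD\to\cD+A^{-7/5}\|X\|_{H^2}^2,
\end{equation}
with $c'$ small. For $h<2\pi$ we have $Z=0$, and Gr\"onwall's inequality proves (A)(i).

The same functional proves instability in a tall box. Let $h>2\pi$ and take $l=0$, $k=\kappa=2\pi/h<1$ and $v=0$, with $u$ even and $\theta$ odd in $x$. This symmetry is preserved. Use $N=N_0$ in $E_0$. Now $b_0<0$, but $(W'f)_0=0$ by symmetry, so the first sum in (\ref{id2}) keeps its sign. The bound (\ref{Om}) persists: the argument changes only at $n=\pm1$, where $\Omega_{\pm1}=b_2(3m_{3/2}-m_{5/2})-4b_0m_{1/2}>0$. The viscous term at $n=0$ has the wrong sign, but it is $O(|f_0|^2)=O(\cD_0/a)$. Thus
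\[
\dot G\le-c\,\cD\le-cA^{2/5}|G|,\qquad G\ge-C|u_0|^2 .
\]
The data $u=1$, $\theta=0$ have $G<0$. So $-G$, and with it $|u_0|$, grows doubly exponentially. This proves (A)(iii).

We now take $h=2\pi$ and compute the exponent $\sigma$. In the exceptional component $f=-\tilde u''$ and $w=i\tilde u'$, while $v$ is an unforced passive scalar. With $\tilde q=D\tilde u$ and $Y=(\tilde q,\theta)$, the unforced equations are
\begin{align}
\dot Y&=(A\cL_1+\cL_0)Y+AZ\,\Psi_0,\qquad \Psi_0=(0,\sin x),\label{Y}\\
\dot Z+PZ&=J[Y]:=-iA\la f\cos x\ra,\label{Z}
\end{align}
where $\la\cdot\ra$ is the average in $x$ and
\begin{align*}
\cL_1Y&=\big(-if\cos x+i\la f\cos x\ra,\ -i\theta\cos x+\tilde u\sin x\big),\\
\cL_0Y&=\big(-PD\tilde q+ig\theta',\ -D\theta+i(1+\lambda)\tilde u'\big).
\end{align*}
We shall show that the Reynolds stress term $J$ is asymptotically $gZ/2$. This gives $\sigma=-P+g/2$.

First regard $A$ as a constant and put $\nu=1/A$. The proof of (\ref{main}) did not use (\ref{Z}). It therefore applies to (\ref{Y}) with an arbitrary function $Z(t)$, and with $A$ either growing or constant. Define
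\[
|Y|^2=\|\tilde q'\|^2+A^{2/5}\|\tilde q\|^2+A^{-2/5}\|\theta'\|^2+\|\theta\|^2\lesssim\cD,
\]
and let $|\cdot|_*$ be the dual norm with respect to the inner product $\|\tilde q\|^2+A^{-2/5}\|\theta\|^2$. Then $|Y|_*\le A^{-2/5}|Y|$ and $|\cL_0Y|_*\lesssim|Y|$. An extra source $\Psi$ in (\ref{Y}) adds $C|\Psi|_*^2$ to the right side of (\ref{main}). Apply this to solutions proportional to $e^{i\omega At}$, with $\omega$ real, for which $G$ is constant. By the Fredholm alternative, the resolvent
\[
\cR=(i\omega-\cL_1-\nu\cL_0)^{-1}
\]
exists, and $|\nu\cR\Psi|\lesssim|\Psi|_*$. Since $\nu\partial_\nu\cR=\cR\,\nu\cL_0\cR$, it follows that
\begin{equation}\label{real}
\big|(\nu\partial_\nu)^j(\nu\cR)\,\Psi\big|\le C_jA^{-2/5}|\Psi|,\qquad j\ge0 .
\end{equation}

To evaluate $J$ we pass around the critical layers $\cos x=0$ in the complex plane, as in classical stability theory \cite{Lin}. If $\Psi$ is entire and periodic, then so is $\cR\Psi$, because $(\tilde u,\theta)$ solves a linear system of ordinary differential equations with entire coefficients and constant leading coefficients. Averages may then be computed along the contour
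\[
\Gamma:\quad x=\xi+\tfrac i4\sin\xi,\qquad 0\le\xi\le2\pi .
\]
Put $\|Y\|_\Gamma=A\|f\|_{L^2(\Gamma)}+\|\theta\|_{H^1(\Gamma)}$, so that $|J[Y]|\lesssim\|Y\|_\Gamma$. The $L^2(\Gamma)$ norms of $f$ and $\tilde q$ are equivalent, since $\partial_x^2$ and $D$ are invertible on mean-zero periodic functions on $\Gamma$. We claim that there is $\omega_0>0$ such that, for $|\omega|\le\omega_0$ and $\nu$ small, every smooth $Y$ on $\Gamma$ with $\la f\ra=0$ satisfies
\begin{equation}\label{Gam}
\|Y\|_\Gamma+\|\nu\cL_0Y\|_\Gamma\lesssim\|\Psi\|_\Gamma,\qquad \Psi=(i\omega-\cL_1-\nu\cL_0)Y .
\end{equation}

On $\Gamma$, the function $i\cos x$ is nonzero and has nonnegative real part. The symbol $n^2(1+\frac i4\cos\xi)^{-2}$ of $-\partial_x^2$ lies in a sector strictly inside the right half-plane. So the symbol of $T_P=i\cos x-\nu P\partial_x^2$ has modulus at least $c(1+\nu n^2)$. By the semiclassical elliptic estimate \cite{Zw}, such an operator is invertible for small $\nu$, and $\|\psi\|_{H^j}+\nu\|\psi\|_{H^{j+2}}\lesssim\|T_P\psi\|_{H^j}$ on $\Gamma$. Up to errors $O((|\omega|+\nu)\|Y\|_\Gamma)$, in $H^1$ and $L^2$ respectively, the equations for $Y$ are
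\begin{equation}\label{tri}
T_1\theta=\Psi_\theta,\qquad T_P(Af)+J=ig\theta'+A\Psi_q .
\end{equation}
The first equation bounds $\theta$. The contour passes above $\pi/2$ and below $3\pi/2$, so residues give $\la\sec x\ra=i$, and hence $\la T_P^{-1}1\ra=1+O(\nu)$. Applying $T_P^{-1}$ to the second equation and using $\la f\ra=0$ therefore bounds $J$, and then $Af$. The errors are absorbed, and (\ref{Gam}) follows.

For $\Psi=\Psi_0$ and $\nu=0$, the system (\ref{tri}) has the explicit solution
\begin{equation}\label{expl}
\theta=-i\tan x,\qquad iAf=\frac g2(\sec x)''=g\sec^3x-\frac g2\sec x,\qquad J=\frac g2 .
\end{equation}
It is smooth on $\Gamma$, so (\ref{Gam}) gives $J[\cR\Psi_0]=g/2+O(|\omega|+\nu)$. Define
\[
\hat Y_0=\cR\Psi_0,\qquad \hat Y_{j+1}=\lambda\nu^2\cR\,\partial_\nu\hat Y_j,\qquad \hat Y(\omega,\nu)=\hat Y_0+\dots+\hat Y_3 .
\]
By (\ref{Gam}), every $(\nu\partial_\nu)^j\cR$ is bounded in $\|\cdot\|_\Gamma$, so $\|\hat Y_j\|_\Gamma\lesssim\nu^j$. Together with (\ref{real}) this gives
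\begin{equation}\label{quasi}
J[\hat Y]=\frac g2+O(|\omega|+\nu),\qquad |\hat Y|\lesssim A^{3/5},\qquad |\nu\partial_\nu\hat Y_3|_*\lesssim A^{-1}.
\end{equation}
Now restore $A=A_0e^{\lambda t}$ and let $\tau=A/\lambda$, so that $\dot\tau=A$. Then $e^{i\omega\tau}\hat Y$ solves (\ref{Y}) with $Z=e^{i\omega\tau}$, up to the residual $-\lambda e^{i\omega\tau}\nu\partial_\nu\hat Y_3$.

It follows that, for any $Z\in H^1(T-2,T)$ and any solution of (\ref{Y}), with $A=A(T)$,
\begin{equation}\label{win}
\big\|J[Y]-\tfrac g2Z\big\|_{L^2(T-1,T)}\lesssim A^{-1/5}\|Z\|_{H^1(T-2,T)}+e^{-cA^{2/5}}G(T-2)^{1/2}.
\end{equation}
To see this, normalize $\|Z\|_{H^1}=1$. The window has length comparable to $A$ in the variable $\tau$. Reflect $Z$ evenly in $\tau$ and expand it as $\sum Z_je^{i\omega_j\tau}$. Then $|\omega_j|$ is comparable to $|j|/A$, and $\sum(1+j^2)|Z_j|^2\lesssim1$. Let $Z^\flat$ be the part of the series with $|\omega_j|\le\omega_0$, and let $Y^\flat=\sum_{|\omega_j|\le\omega_0} Z_je^{i\omega_j\tau}\hat Y(\omega_j,\nu)$. By (\ref{quasi}) and the Cauchy--Schwarz inequality,
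\[
\big|J[Y^\flat]-\tfrac g2Z^\flat\big|\lesssim A^{-1}\sum_{|j|\lesssim A}(1+|j|)|Z_j|\lesssim A^{-1/2},\qquad \|Z-Z^\flat\|_{L^2}\lesssim A^{-1}.
\]
The difference $Y-Y^\flat$ is driven by $Z-Z^\flat$ and by a residual of dual norm $O(A^{-1})$. By (\ref{main}), it satisfies
\[
\int_{T-1}^T\cD\,dt\lesssim A^{3/5}A^{-2}+e^{-cA^{2/5}}G(T-2).
\]
Since $|J|^2\lesssim A^2(|f_1|^2+|f_{-1}|^2)\lesssim A\cD$, this proves (\ref{win}).

We can now solve (\ref{Z}), allowing a force $F$ for later use. Put $\zeta=e^{-\sigma t}Z$, extend $\zeta$ as a constant to $[-2,0]$, and let
\[
\mathcal Z(T)=\sup_{[0,T]}|\zeta|+\|\dot\zeta\|_{L^2(0,T)} .
\]
Write $Y=Y^{(1)}+Y^{(2)}$, where $Y^{(1)}$ solves (\ref{Y}) from zero data at $t=-2$. For $t>0$ the remainder $Y^{(2)}$ is driven by $F$ alone, and
\begin{equation}\label{zeta}
\dot\zeta=e^{-\sigma t}\big(J[Y^{(1)}]-\tfrac g2Z\big)+e^{-\sigma t}\big(J[Y^{(2)}]+\la F_u\ra\big).
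\end{equation}
By (\ref{main}), $Y^{(1)}$ has $G\lesssim A^{3/5}e^{2\sigma t}\mathcal Z(T)^2$ for $t\le T$. Summing (\ref{win}) over unit windows shows that the first term in (\ref{zeta}) is $O(A_0^{-1/5}\mathcal Z(T))$ in both $L^1(0,T)$ and $L^2(0,T)$. It is absorbed when $A_0$ is large.

Fix $\beta>\lambda/2-\sigma$. For $Y^{(2)}$, multiplying (\ref{main}) by $e^{2\beta t}$ gives $\int e^{2\beta t}\cD\,dt\lesssim G(0)+\int e^{2\beta t}\|F\|_{H^1}^2dt$. Because $|J|^2\lesssim A\cD$, this bounds the second term of (\ref{zeta}) in $L^1$ and $L^2$. From here on constants may also depend on $A_0$. We have proved
\begin{equation}\label{Zb}
\mathcal Z(T)\lesssim\|X(0)\|_{H^2}+\|e^{\beta t}F\|_{L^2(0,T;H^1)} .
\end{equation}

If $F=0$, then $Y^{(2)}$ decays doubly exponentially, and the same sum over windows gives $\zeta=Z_\infty+O(e^{-\lambda t/5})$. The data $Z(0)=1$, $Y(0)=Y^{(1)}(0)$ have $Y^{(2)}=0$. For them $Z_\infty\to1$ as $A_0\to\infty$, so the functional $Z_\infty$ is not zero. Next, $D_n^{-1}\le A^{-4/5}(D_n+AD_n^{-3/2})$, so $\|\tilde u\|^2+\|w\|^2\lesssim A^{-4/5}\cD$. By (\ref{main}), $\int_t^{t+1}\cD\,ds\lesssim A^{3/5}e^{2\sigma t}\|X(0)\|^2_{H^2}$. The scalar $v$ and all other Fourier components decay doubly exponentially. This proves (A)(ii).

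It remains to prove (B). Write the $z$-average of $(\bU,(1+\lambda)\Theta)$ as $(\bv,A(\mathbf e+\Xi))$, where $\bv$ is the horizontal velocity and $\mathbf e=(\cos x,\cos x)$. Then $Q=(\bv,\Xi)$ satisfies $Q_t=\cM Q+\mathcal N$, with the time-independent operator
\[
\cM Q=\left(P\Delta\bv,\ \begin{pmatrix}P\Delta-\lambda&g\\1+\lambda&\Delta-\lambda\end{pmatrix}\Xi-\bv\cdot\nabla\mathbf e\right).
\]
The term $\mathcal N$ consists of $-\bv\cdot\nabla Q$, the pressure gradient, and the averaged fluxes quadratic in $X$.

The operator $\cM$ is block triangular, commutes with translations in $y$, and generates an analytic semigroup. On fields with zero $y$-average its eigenvalues are the numbers (\ref{list}). Let $\mathcal E$ be the spectral subspace belonging to those that are $\ge-5\lambda/2$. Choose $\gamma$ slightly larger than $5\lambda/2$, so that the others are $<-\gamma$. Decompose $Q=Q_0+Q_u+Q_s$, where $Q_0$ is the $y$-average, $Q_u\in\mathcal E$, and $Q_s$ is the remaining spectral part. The horizontal velocity in $Q_0$ has the form $(0,V(x))$, so $Q_0$ does not interact with itself. Hence
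\begin{equation}\label{N}
\|\mathcal N\|_{H^{r-1}}\lesssim\|Q\|_{H^r}\|Q_u+Q_s\|_{H^r}+\|X\|_{H^r}^2 .
\end{equation}

On $y$-averages, the kernel of $\cM$ consists of changes in the amplitude and phase of (\ref{elev}). The rest of the spectrum lies below $-\gamma_0$ for some $\gamma_0\in(0,\gamma]$. If $h=2\pi$ we may take $\gamma_0=\gamma$. Indeed, the leading rates are $-P$, $-(2\lambda+1+P)$ and $\lambda_+(4)-\lambda$. The first two are below $-5\lambda/2$ because $\lambda<3P/20$. So is the third, because $\lambda<\min(1,P)$ gives $(4P-\frac32\lambda)(4-\frac32\lambda)>4P>PR$, with both factors positive.

Give $\mathcal E$ an inner product in which $(\cM Q_u,Q_u)\ge-\gamma'|Q_u|^2$ for some $\gamma'<\gamma$. Let $\delta$ be small. Take $Q_0(0)$, $Q_s(0)$ and $X(0)$ of size $O(\delta^2)$, and let $Q_u(0)$ be any point of the ball of radius $\delta$. Suppose that on $[0,T]$
\begin{equation}\label{boot}
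\|Q_0\|_{H^r}\le\delta,\qquad \|Q_s\|_{H^r}\le\delta e^{-\gamma t},\qquad \|X\|_{H^r}\le\delta e^{-(\gamma-\lambda)t},\qquad |Q_u|\le\delta e^{-\gamma t}.
\end{equation}
We show that the first three bounds then hold with $C\delta^2$ in place of $\delta$. Since $\gamma>2\lambda$, the right side of (\ref{N}) is $O(\delta^2e^{-\gamma t})$. Duhamel's formula gives, in $H^r$,
\begin{equation}\label{Q0}
Q_s=O(\delta^2e^{-\gamma t}),\qquad Q_0=Q_*+O(\delta^2e^{-\gamma_0t}),
\end{equation}
where $Q_*=O(\delta^2)$ is the kernel component of $Q_0(T)$.

If $h<2\pi$, we linearize the equation for $X$ about the $(y,z)$-average of the solution. The hypothesis (\ref{hyp}) holds by (\ref{Q0}) and the equation for $Q_0$, because $Q_*$ contributes equally to $W$ and $S$. If $h=2\pi$, we linearize about the elevator mode determined by $Q_*$, which is a translate of (\ref{elev}) with amplitude $(1+O(\delta^2))A$. In both cases the remaining terms form a force with
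\begin{equation}\label{F}
\|F\|_{H^1}\lesssim\delta e^{-(\gamma-\lambda)t}\|X\|_{H^2}.
\end{equation}
Since $2(\gamma-\lambda)>7\lambda/5$, this force is absorbed by the dissipation in (\ref{main}), (\ref{up}) when $\delta$ is small.

For $h<2\pi$ it follows that $\|X\|_{H^2}\lesssim\delta^2\exp(-c\,e^{2\lambda t/5})$. By (\ref{boot}), the full solution is $O(A)$ in $H^r$. The $H^r$ energy estimate and interpolation then give $\frac d{dt}\|X\|_{H^r}^2+A\|X\|_{H^r}^2\lesssim A^{2r+2}\|X\|^2$. So the same decay holds in $H^r$, with a smaller $c$.

For $h=2\pi$, choose $\beta$ with $\lambda/2<\beta+\sigma<\gamma-2\lambda$, and put $I=\|e^{\beta t}F\|_{L^2(0,T;H^1)}$. By (\ref{Zb}), $|Z|\lesssim(\delta^2+I)e^{\sigma t}$. Then (\ref{main}) and (\ref{up}) give
\[
\|X(t)\|_{H^2}\lesssim(\delta^2+I)\,e^{(13\lambda/10+\sigma)t},\qquad
\int_t^{\min(t+1,T)}\|X\|_{H^2}^2\,ds\lesssim(\delta^2+I)^2e^{2(\lambda+\sigma)t}.
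\]
Inserting the second bound in (\ref{F}) and summing over unit intervals gives $I\lesssim\delta(\delta^2+I)$, so $I\lesssim\delta^3$. The assumption $\lambda<3P/20$ implies $13\lambda/10+\sigma<-3\lambda/2$. For $\gamma$ close to $5\lambda/2$, the first bound therefore gives $\|X\|_{H^2}\lesssim\delta^2e^{-(\gamma-\lambda)t}$, as required.

Thus the solution remains regular, and (\ref{boot}) persists, until $e^{\gamma t}|Q_u|$ reaches $\delta$. If $d=0$ this never happens. If $d>0$, then at such a time
\[
\frac d{dt}\big(e^{\gamma t}|Q_u|\big)\ge(\gamma-\gamma')\delta-C\delta^2>0,
\]
so the exit time depends continuously on $Q_u(0)$. If every $Q_u(0)$ led to an exit, the exit value of $e^{\gamma t}Q_u$ would define a continuous retraction of the ball onto its boundary, which is impossible \cite{Waz}. Some choice of $Q_u(0)$ therefore satisfies (\ref{boot}) for all time. For this choice the kernel component of $Q_0$ converges, because $\mathcal N$ is integrable in time. Then (\ref{Q0}) gives (\ref{conv}) with $A_\infty=A_0(1+O(\delta^2))$, and the decay of $\bv$. This completes the proof of (B).

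Several ingredients of this argument come from related problems. Without buoyancy, the profile (\ref{elev}) is the Kolmogorov flow, whose instability requires a streamwise period longer than the transverse one \cite{MS}. The conserved form $(Bq,q)$ and the enhancement of dissipation by that flow are well known \cite{BW,LX}. In flat boxes the isothermal decay rate is of order $A^{1/2}$ \cite{WZZ,IMM,WZ}, so we do not expect our exponent $2/5$ to be optimal. Nonlinear stability in the isothermal case is treated in \cite{LWZ,CJWZ}. Secondary instabilities of exact one-dimensional solutions have been computed for steady salt fingers \cite{Hol}, for magnetorotational channel flows \cite{GX}, and for the steady elevator modes of fixed-flux convection \cite{LSJK}. What is specific to the present problem is a horizontal temperature gradient that grows as fast as the shear. Estimate (\ref{src}) shows that its feedback is harmless in a flat box, and (\ref{expl}) shows that in the cube it shifts the rate of the horizontal shear flow from $-P$ to $(\lambda-P)/2$.

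In conclusion, unlimited heat transport in the HRB system is not confined to special separable data. In the geometries with $d=0$ covered by (B) it occurs on an open set, so no finite bound on the time-averaged Nusselt number can hold there, even for generic solutions. For the cube at $P=1$ the secondary threshold (\ref{thr}) is $4\,\mathrm{Ra}_c\approx6234$. This is consistent with the simulations of \cite{C06}, in which the horizontal velocities decayed during the growth phases near onset, while at about $30\,\mathrm{Ra}_c$ the fastest growth rate was never attained. Two questions are not settled here. Our instability results are linear, and they do not show that the elevator mode is destroyed. We also have not proved stability of the superpositions of $\cos x$ and $\cos y$ modes, which would be needed to obtain an open basin of attraction in the exact cube.

\end{document}
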